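\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{On the number of perfect lattices of given minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract: We show that the number of $d$-dimensional perfect integral
lattices with a given even minimum $m\geq 4$ is
$\frac{1}{d!}(m/2)^{d^2/6}e^{O(d)}$. Almost all of them contain a rescaled
root lattice of rank $d-o(d)$, and only $e^{\Theta(d\log d)}$ of them are
generated by their minimal vectors.}

\section{Main result}

The \emph{norm} of a vector is its squared Euclidean length. The
\emph{minimum} of a lattice is the least norm of a non-zero element, and its
\emph{determinant} is that of a Gram matrix. A family of vectors $x$ in a real
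vector space is \emph{perfect} if the tensors $x\otimes x$ span all symmetric
tensors. A lattice is perfect if its minimal vectors form a perfect family. It
is \emph{extreme} if its packing density is locally maximal. By Voronoi's
theorem, extreme lattices are perfect and extremality depends only on the set
of minimal vectors, see \cite{M}.

Let $p_d(m)$ be the number of isometry classes of $d$-dimensional perfect
lattices of minimum $m$ which are \emph{primitive integral}, meaning that
their scalar products generate $\Z$. The sum $p_d=\sum_m p_d(m)$ counts all
perfect lattices up to similarity.

Bacher \cite{B} proved that $e^{d^{1-\epsilon}}<p_d<e^{d^{3+\epsilon}}$ for
large $d$. His lower bound is the inequality $p_d(4)\geq e^{cd}$. Van Woerden
\cite{vW} improved the upper bound and Moshchevitin \cite{Mo} the lower bound,
giving
$$d^{\,d^2/2}e^{-O(d^2)}\leq p_d\leq d^{\,5d^2/2}e^{O(d^2)}.$$
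The construction of \cite{Mo} does not keep the integral minimum bounded. For
$\log p_d(4)$, these results leave the whole range between $cd$ and
$O(d^2\log d)$ open. We determine the first two terms of $\log p_d(m)$ for
every even $m\geq4$.

\begin{thm}\label{thmmain}
For every fixed even $m\geq 4$ we have
$$p_d(m)=\frac{(m/2)^{d^2/6}}{d!}\,e^{O(d)}\qquad(d\to\infty).$$
The same formula holds if only extreme lattices are counted.
\end{thm}

In particular $\log p_d(4)=\frac{\log 2}{6}d^2-d\log d+O(d)$. Bacher doubts
in \cite{B} that perfect lattices of minimum $4$ can be classified. One can
nevertheless say what almost all of them look like. We write
$A_n=\{x\in\Z^{n+1}:\sum x_i=0\}$.

\begin{thm}\label{thmtypical}
Fix an even $m=2q\geq4$. Among the lattices $\Lambda$ counted by $p_d(m)$, a
proportion tending to $1$ contain a copy of $\sqrt q\,A_n$ with
$n=d-O(\sqrt d\log d)$ and satisfy
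$\log\det\Lambda=\frac d3\log q+O(\sqrt{d\log d})$.
\end{thm}

The main term remains valid when the minimum grows with the dimension.

\begin{thm}\label{thmuniform}
For all $d,m\geq2$ we have, with an absolute implied constant,
$$p_d(m)\leq (m/2)^{d^2/6}\,e^{O(m^2d\log d)}.$$
If $d$ is large and $m$ is even with $4\leq m\leq\sqrt d/\log d$, then also
$$p_d(m)\geq (m/2)^{d^2/6}\,e^{-O(d\log d)}.$$
Hence $p_d(m)=(m/2)^{d^2/6}e^{o(d^2)}$ uniformly in this range.
\end{thm}

On the other hand, the exponent $1$ of Bacher's lower bound is the correct one
for lattices of fixed even minimum which are generated by minimal vectors.

\begin{thm}\label{thmgen}
For every fixed even $m\geq4$, the number of lattices counted by $p_d(m)$
which are generated by their minimal vectors is $e^{\Theta(d\log d)}$.
\end{thm}

Two questions are not settled here. We do not determine the constant in
$\log p_d\asymp d^2\log d$, since lattices with large minima dominate the sum
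$p_d$. For odd $m$ we obtain only the upper bound of Theorem
\ref{thmuniform}.

As in \cite{B}, the upper bounds view a perfect lattice as an overlattice of a
lattice generated by minimal vectors. We bound the determinant of the latter
(Section \ref{sectbases}), the number of possibilities for it (Section
\ref{sectgram}) and its number of integral overlattices (Section
\ref{sectover}). The factor $1/d!$ comes from a study of the cases of near
equality (Section \ref{sectrich}). For the lower bound we borrow from
\cite{Mo} the idea of enlarging $A_d$ without creating new minimal vectors. We
combine it with the classical construction of integral lattices from
self-orthogonal codes, see \cite{CS}.

\section{Bases in perfect sets}\label{sectbases}

Let $V$ be a real vector space of dimension $r$ and let $k\geq0$. We call a
finite family $(x_i)$ in $V$ \emph{$k$-perfect} if there exist real numbers
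$y_{i,1},\dots,y_{i,k}$ with the following property: a quadratic form $Q$ and
linear forms $\ell_1,\dots,\ell_k$ on $V$ satisfying
\begin{equation}\label{eqkperf}
Q(x_i)+\sum_{s=1}^k y_{i,s}\,\ell_s(x_i)=0\qquad\hbox{for all }i
\end{equation}
are all zero. Thus $0$-perfect means perfect. Repeated vectors and zero
vectors are allowed, and bases are counted as sets of indices.

\begin{lem}\label{lemkperf}
Consider a $k$-perfect family in $V$.

(i) Its image in $V/W$ is $(k+j)$-perfect if $W$ has dimension $j$.

(ii) If $k\geq1$, it contains a basis of $V$ whose complement is
$(k-1)$-perfect.
\end{lem}

\begin{proof}
(i) Choose linear forms $\phi_1,\dots,\phi_j$ on $V$ which are independent on
$W$, and set $y_{i,k+t}=\phi_t(x_i)$. A relation (\ref{eqkperf}) with $k+j$
terms between forms on $V/W$ implies $\ell_1=\dots=\ell_k=0$ and
$Q+\sum_t\phi_t\ell_{k+t}=0$ on $V$. The $\phi_t$ complete coordinates on
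$V/W$ to coordinates on $V$. Hence $Q$ and all $\ell_{k+t}$ vanish.

(ii) Extract from the linear system (\ref{eqkperf}) a square subsystem with
non-zero determinant. Expand this determinant along the $r$ columns belonging
to $\ell_k$. A non-zero term of the Laplace expansion gives $r$ indices for
which the vectors $y_{i,k}x_i$ are independent, and for which the remaining
equations determine $Q,\ell_1,\dots,\ell_{k-1}$ when $\ell_k=0$.
\end{proof}

\begin{prop}\label{propbases}
A $k$-perfect family in dimension $r$ contains at least
$(k+1)(k+r+1)^{r-1}$ bases.
\end{prop}

\begin{proof}
We use induction on $r$, and for fixed $r$ on $k$. The case $r=0$ is clear.

If $k=0$, the family has at least $\binom{r+1}2$ non-zero members. By Lemma
\ref{lemkperf}(i), each of them lies in at least $2(r+1)^{r-2}$ bases. Every
basis is counted $r$ times, and we get $(r+1)^{r-1}$.

If $k\geq1$, let $B$ be a basis as in Lemma \ref{lemkperf}(ii). Let
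$J\subset B$ have $j$ elements. The complement of $B$ is $(k-1+j)$-perfect
modulo the span of $J$. Hence at least $(k+j)(k+r)^{r-j-1}$ bases meet $B$
exactly in $J$. The binomial theorem gives
$$\sum_{j=0}^r\binom rj(k+j)(k+r)^{r-j-1}
=\frac{k(k+r+1)^r+r(k+r+1)^{r-1}}{k+r},$$
which equals $(k+1)(k+r+1)^{r-1}$.
\end{proof}

\begin{cor}\label{cordet}
A $d$-dimensional perfect lattice of minimum $m$ has $d$ independent minimal
vectors generating a lattice of determinant at most
$$\Delta_0=(d+1)(m/2)^d.$$
\end{cor}

\begin{proof}
Choose a perfect set $S$ of $\binom{d+1}2$ minimal vectors. The matrix
$\sum_{x\in S}xx^t$ has trace $d(d+1)m/2$, so its determinant is at most
$((d+1)m/2)^d$. By the Cauchy--Binet formula, this determinant is the sum of
the Gram determinants of all bases in $S$. There are at least $(d+1)^{d-1}$
such bases.
\end{proof}

Corollary \ref{cordet} contains the inequality, conjectured by Coxeter (see
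\cite{Co} and \cite{M}), that no perfect lattice is less dense than $A_d$.

\section{Counting Gram matrices}\label{sectgram}

The proof of the following result is Novikoff's argument \cite{N} for the
convergence of the perceptron.

\begin{lem}\label{lemgram}
The Gram matrix of $n$ vectors $v_1,\dots,v_n$ of norm $m$ has at most
$(2n+1)^{4m^2}$ extensions by a vector $v$ of norm $m$ such that all
$\langle v,v_i\rangle$ are integers.
\end{lem}

\begin{proof}
Start with $y=0$. As long as there are an index $i$ and a sign $\epsilon$ with
$\epsilon\langle v-y,v_i\rangle\geq1/2$, replace $y$ by $y+\epsilon v_i/(2m)$.
Each step lowers the norm of $v-y$ by at least $1/(4m)$, so there are at most
$4m^2$ steps. At the end, $\langle v,v_i\rangle$ is the integer nearest to
$\langle y,v_i\rangle$. It is thus determined by the given Gram matrix and the
list of pairs $(i,\epsilon)$.
\end{proof}

The Gram matrix of a generating family determines a lattice up to isometry.
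This gives:

\begin{cor}\label{corgram}
Up to isometry, at most $(2n)^{4m^2n}$ integral lattices are generated by $n$
vectors of norm $m$.
\end{cor}

\section{Enumerating integral overlattices}\label{sectover}

A \emph{finite form} is a finite abelian group with a non-degenerate symmetric
bilinear form taking values in $\mathbb Q/\Z$. A subgroup $H$ is
\emph{isotropic} if $H\subset H^\perp$. Then $H^\perp/H$ is again a finite
form. Every subgroup $K$ of a finite form $G$ satisfies $K^\perp\cong G/K$ as
an abstract group, by duality.

If $L$ is an integral lattice, then $L^*/L$ is a finite form of order
$\det L$. Integral overlattices $\Lambda$ of $L$ (always of the same rank)
correspond to isotropic subgroups $H=\Lambda/L$, and
$\Lambda^*/\Lambda=H^\perp/H$. Such subgroups can be counted one prime at a
time.

For a finite abelian $p$-group $G$, let $r_j(G)$ be the number of cyclic
factors of order at least $p^j$. This is the minimal number of generators of
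$p^{j-1}G$. Taking the quotient by a subgroup with $n$ generators therefore
lowers $r_j$ by a number between $0$ and $n$.

\begin{prop}\label{propiso}
Let $A$ be a finite form on a $p$-group. Write $r_j=r_j(A)$ and
$y_j=r_j(H^\perp/H)$. Then
\begin{equation}\label{eqiso}
\sum_{H\ \mathrm{isotropic}}p^{\frac38\sum_j(y_j-r_j/3)^2}
\leq\prod_{j\geq1}p^{r_j^2/6}\,(3pj)^{2r_j}.
\end{equation}
In particular, the right side bounds the number of isotropic subgroups.
\end{prop}

The proof uses the function
$$\Phi(G)=\sum_j\Big(\tfrac14r_j(G)^2\log p+r_j(G)\log(4pj^2)\Big).$$

\begin{lem}\label{lemphi}
Every finite form $G$ on a $p$-group satisfies
$$\sum_{K\ \mathrm{isotropic}}e^{\Phi(K^\perp/K)-\Phi(G)}\leq2.$$
\end{lem}

\begin{proof}
The \emph{level} of an element $x$ of order $p$ is the largest $j$ with
$x\in p^{j-1}G$. There are at most $p^{r_j(G)}$ such elements of level $j$.
Comparing the orders of the subgroups $p^iG$ and of their images, we see that
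passing to $G/\langle x\rangle$ lowers $r_j$ by one and changes no other
$r_i$.

Let $x$ be isotropic of order $p$ and level $j$, and set
$G'=x^\perp/\langle x\rangle$. Passing from $G$ to
$x^\perp\cong G/\langle x\rangle$ lowers $r_j$ by one. The level $j'$ of $x$
in $x^\perp$ is at most $j$. Passing to $G'$ then lowers
$r_{j'}(x^\perp)\geq r_j(G)-1$ by one. The sum $\sum_ir_i^2$ thus drops by at
least $4r_j(G)-4$, and
$$\Phi(G)-\Phi(G')\geq r_j(G)\log p+\log(4j^2).$$
It follows that $\sum_xe^{\Phi(G')-\Phi(G)}\leq\sum_j1/(4j^2)<1/2$.

Every non-zero isotropic $K$ contains such an $x$, and $K/\langle x\rangle$ is
an isotropic subgroup of $G'$ with the same quotient $K^\perp/K$. By induction
on $\vert G\vert$, the sum in the lemma is at most $1+\frac12\cdot2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propiso}]
By \cite{W}, there is an orthogonal decomposition
$A=B_1\perp\dots\perp B_s$ with $B_t\cong(\Z/p^{e_t})^{n_t}$ and
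$n_t\in\{1,2\}$. We order it so that $e_1\leq\dots\leq e_s$.

Given an isotropic $H$, set $H_t=H\cap(B_1\perp\dots\perp B_t)$. Let
$G_t=H_t^\perp/H_t$, computed in $B_1\perp\dots\perp B_t$. Then
$K_t=H_t/H_{t-1}$ is an isotropic subgroup of $G_{t-1}\perp B_t$ with
$K_t^\perp/K_t=G_t$. The successive choices of $K_1,\dots,K_s$ determine $H$.
Applying Lemma \ref{lemphi} $s$ times, we get
\begin{equation}\label{eqE}
\sum_He^{-E(H)}\leq2^s\leq2^{r_1},\qquad
E(H)=\sum_t\big(\Phi(G_{t-1}\perp B_t)-\Phi(G_t)\big).
\end{equation}
The linear terms of $\Phi$ telescope and contribute at most
$\sum_jr_j\log(4pj^2)$ to $E(H)$.

For the quadratic terms, fix $j$ and write $r=r_j$, $y=y_j$ and
$u_t=r_j(G_t)$. Indices with $e_t<j$ have $u_t=0$ and contribute nothing. The
sums below run over the remaining indices, for which $\sum n_t=r$. The group
$K_t$ embeds in $B_t$, so it has $n_t$ generators. Hence
$\vert u_t-u_{t-1}\vert\leq n_t$. Let $\tau_t$ be the sum of the numbers
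$n_{t'}$ over the remaining indices $t'<t$. We obtain
$$u_{t-1}\leq f(\tau_t),\qquad f(\tau)=\min(\tau,\ y+r-\tau).$$
The function $f$ is $1$-Lipschitz, and $0\leq y\leq r$. Therefore
$$\sum_tn_tu_{t-1}\leq\int_0^rf+\frac12\sum_tn_t^2
\leq\frac{(r+y)^2}4-\frac{y^2}2+r.$$
This yields
\begin{align*}
\frac14\sum_t\big((u_{t-1}+n_t)^2-u_t^2\big)
&=\frac14\Big(\sum_t(2n_tu_{t-1}+n_t^2)-y^2\Big)\\
&\leq\frac{(r+y)^2}8-\frac{y^2}2+r
=\frac{r^2}6-\frac38\Big(y-\frac r3\Big)^2+r.
\end{align*}
Inserting these bounds into (\ref{eqE}) proves (\ref{eqiso}), since
$2\cdot p\cdot4pj^2\leq(3pj)^2$.
\end{proof}

For an integral lattice $L$ of dimension $d$ and determinant $\Delta$, let
$r_{p,j}\leq d$ be the invariant $r_j$ of the $p$-part of $L^*/L$. We have
$\sum_{p,j}r_{p,j}\log p=\log\Delta$. We set
\begin{equation}\label{eqpsi}
\Psi(L)=\sum_{p,j}r_{p,j}^2\log p
=d\log\Delta-\sum_{p,j}r_{p,j}(d-r_{p,j})\log p.
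\end{equation}
Both $\sum r_{p,j}$ and every $j$ with $r_{p,j}\neq0$ are at most
$\log_2\Delta$. Multiplying (\ref{eqiso}) over all primes gives:

\begin{cor}\label{corover}
If $\det L\leq(d+1)(m/2)^d$ with $d,m\geq2$, then $L$ has at most
$\exp\big(\Psi(L)/6+O(m^2d\log d)\big)$ integral overlattices.
\end{cor}

\section{A large family of extreme lattices}

We recall that $A_d$ is extreme and is generated by its minimal vectors
$e_i-e_j$. For $d\geq2$ its $2(d+1)!$ automorphisms are the coordinate
permutations and their negatives, see \cite{CS}.

\begin{prop}\label{proplower}
Let $d$ be large and let $4\leq m=2q\leq\sqrt d/\log d$, with $q$ an integer.
There are at least
$$\frac{q^{d^2/6-2d-1}}{2(d+1)!}$$
isometry classes of $d$-dimensional primitive integral extreme lattices of
minimum $m$.
\end{prop}

\begin{proof}
The group $V=A_d/qA_d\cong(\Z/q)^d$ carries the scalar product modulo $q$. Let
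$Z\subset V$ be the image of the set of all vectors of norm at most $2q^2$,
including $0$. Each of them is a sum of at most $2q^2$ vectors $\pm e_i$.
Hence $\vert Z\vert\leq(2d+3)^{2q^2}=e^{O(d/\log d)}$.

Call $x_1,\dots,x_t\in V$ \emph{admissible} if $\langle x_i,x_j\rangle=0$ for
all $i,j$, and if no linear combination with coefficients in $\Z/q$, not all
zero, lies in $Z$. The span $C$ of such a sequence is free of rank $t$.

We count the admissible extensions when $t\leq d/3$. The submodule $U$
orthogonal to $C$ is defined by $t$ linear equations. By the Smith normal form
it contains a free submodule of rank $d-t$. Let $x$ be uniformly distributed
in $U$.

We claim that $\langle x,x\rangle=0$ with probability at least $q^{-5}$. A
quadratic form in five variables has a non-trivial zero over every
$\mathbb Q_p$, see \cite[Chapter IV]{S}. For any $z_1,\dots,z_5\in U$ there are
thus coefficients $a_1,\dots,a_5$ generating the unit ideal of $\Z/q$ such
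that $\sum a_iz_i$ has norm $0$ modulo $q$. For fixed coefficients of this
kind and independent uniform $z_i$, the sum $\sum a_iz_i$ is uniform in $U$.
The claim follows, since there are at most $q^5$ choices of coefficients.

Now let $a\in\Z/q$ have additive order $r\geq2$. The element $ax$ is killed by
$r$ and is uniform in a group with at least $r^{d-t}$ elements. Each coset of
$C$ contains at most $r^t$ elements killed by $r$. The probability that
$ax\in Z+C$ for some $a\neq0$ is therefore at most
$q\vert Z\vert2^{-d/3}\leq q^{-5}/2$. This leaves at least $q^{d-t-6}$
admissible extensions.

Take $k=\lfloor d/3\rfloor$. A module $C$ of rank $k$ has at most $q^{k^2}$
ordered bases. The number of spans of admissible sequences of length $k$ is
thus at least
$$q^{kd-3k^2/2-6k}\geq q^{d^2/6-2d-1}.$$
For each such $C$, the lattice
$$\Lambda_C=\frac1{\sqrt q}\{c\in A_d:\ c+qA_d\in C\}$$
is integral. Since $C\cap Z=\{0\}$, its minimal vectors are those of
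$\sqrt q\,A_d$. It is therefore extreme of minimum $m$. An isometry between two
such lattices preserves $\sqrt q\,A_d$, so each isometry class occurs at most
$2(d+1)!$ times.

Suppose that a prime $p$ divides all scalar products in $\Lambda_C$. Two
minimal vectors have scalar product $q$, so $p$ divides $q$. Taking products
with $\sqrt q(e_i-e_j)$ shows that all coordinates of any $c$ as above are
congruent modulo $p$. The image of $C$ in $V/pV$ then has dimension at most
$1$. But it has dimension $k$ because $C$ is free. Hence $\Lambda_C$ is
primitive.
\end{proof}

\section{Proof of Theorem \ref{thmuniform}}

By Corollary \ref{cordet}, a lattice counted by $p_d(m)$ is an integral
overlattice of a lattice $L$ generated by $d$ vectors of norm $m$, with
$\det L\leq\Delta_0$. Corollary \ref{corgram} leaves $e^{O(m^2d\log d)}$
possibilities for $L$. By (\ref{eqpsi}) we have
$\Psi(L)\leq d^2\log(m/2)+d\log(d+1)$. Corollary \ref{corover} now gives the
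upper bound. The lower bound follows from Proposition \ref{proplower}.\qed

\section{Rich cores}\label{sectrich}

From now on $m=2q\geq4$ is fixed and even, $d$ is large, and all constants may
depend on $m$.

A \emph{core} is a $d$-dimensional perfect integral lattice of minimum $m$
which is generated by its minimal vectors. Every lattice counted by $p_d(m)$
is an integral overlattice of a core.

A core has determinant at most $\Delta_0$. It contains the sublattice of
Corollary \ref{cordet} with index at most $\sqrt{\Delta_0}$, so it is generated
by $d+\lfloor\frac12\log_2\Delta_0\rfloor=O(d)$ minimal vectors. By Corollary
\ref{corgram},
\begin{equation}\label{eqcores}
\hbox{the number of cores is at most }e^{O(d\log d)}.
\end{equation}
We call a core $L$ \emph{rich} if $\Psi(L)\geq d^2\log q-\kappa d\log d$. By
(\ref{eqcores}) and Corollary \ref{corover}, we can fix the constant $\kappa$
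so that all other cores together have at most
\begin{equation}\label{eqpoor}
q^{d^2/6}e^{-2d\log d}
\end{equation}
integral overlattices.

\subsection{The discriminant group}

\begin{lem}\label{lemdisc}
A rich core $L$ satisfies $\log\det L=d\log q+O(\log d)$ and
\begin{equation}\label{eqtype}
\sum_{p^j\mid q}(d-r_{p,j})\log p+\sum_{p^j\nmid q}r_{p,j}\log p=O(\log d).
\end{equation}
The product over all primes of the right sides of (\ref{eqiso}) is at most
$q^{d^2/6}e^{O(d)}$.
\end{lem}

\begin{proof}
Richness, (\ref{eqpsi}) and $\det L\leq\Delta_0$ give the first assertion,
together with $\sum r_{p,j}(d-r_{p,j})\log p=O(d\log d)$. Hence
$$\sum_{p,j}\min(r_{p,j},d-r_{p,j})\log p=O(\log d).$$
Let $q'$ be the product of the primes $p$ over all pairs $(p,j)$ with
$r_{p,j}>d/2$. Then $\log\det L=d\log q'+O(\log d)$. Since $q'$ is an integer,
we get $q'=q$ for large $d$. As $r_{p,j}$ is non-increasing in $j$, the pairs
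with $r_{p,j}>d/2$ are exactly those with $p^j\mid q$. This proves
(\ref{eqtype}).

The boundedly many pairs with $p^j\mid q$ contribute at most
$q^{d^2/6}e^{O(d)}$ to the product. All other pairs with $r_{p,j}\neq0$ have
$j=O(\log d)$, and together they contribute $e^{O(\log^2d)}$.
\end{proof}

\subsection{A large root sublattice}

\begin{prop}\label{proproot}
A rich core $L$ contains a copy of $\sqrt q\,A_n$ with $n=d-O(\sqrt d\log d)$.
\end{prop}

\begin{proof}
Let $S$ be a perfect set of $\binom{d+1}2$ minimal vectors of $L$. Write the
eigenvalues of $\sum_{x\in S}xx^t$ as $(d+1)q\mu_i$, so that $\sum\mu_i=d$.
Every basis in $S$ has Gram determinant at least $\det L$. Proposition
\ref{propbases} and the Cauchy--Binet formula give
$\prod\mu_i\geq\det L/\Delta_0\geq d^{-O(1)}$. Thus
$\sum(\mu_i-1-\log\mu_i)=O(\log d)$, and the $\mu_i$ larger than $4$ have sum
$O(\log d)$. We obtain
$$\sum_{x,y\in S}\langle x,y\rangle^2=(d+1)^2q^2\sum_i\mu_i^2=O(d^3).$$
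Since scalar products are integers, two independent uniform elements of $S$
are orthogonal with probability $1-O(1/d)$.

The scalar product modulo $q$ is well defined on $T=L/(L\cap qL^*)$. The group
$(L\cap qL^*)/qL$ is isomorphic to the $q$-torsion of $L^*/L$. By
(\ref{eqtype}),
$$\vert T\vert=\prod_{p^j\mid q}p^{d-r_{p,j}}=d^{O(1)}.$$

Choose $s=\lfloor c\sqrt d\rfloor$ independent uniform elements of $S$. For a
small constant $c>0$, they are pairwise orthogonal with probability at least
$1/2$. Let $T_i\subset T$ be generated by the classes of the first $i$ of
them. Let $\epsilon_i$ be the proportion of $S$ whose class lies outside
$T_i$. The chain $T_0\subset T_1\subset\cdots$ grows at most
$\log_2\vert T\vert$ times, so
$$s\,\mathbb E\epsilon_s\leq\sum_{i<s}\mathbb E\epsilon_i\leq\log_2\vert T\vert.$$
There is thus a pairwise orthogonal choice with
$\epsilon_s=O(\log d/\sqrt d)$.

For this choice the scalar product modulo $q$ vanishes on $T_s$, since the
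chosen vectors have norm $2q$. The elements of $S$ with class in $T_s$,
divided by $\sqrt q$, have norm $2$ and integral scalar products. They generate
a root lattice. By Witt's theorem (see \cite{CS}) this is an orthogonal sum of
lattices of types $A,D,E$, and each vector of norm $2$ lies in one summand.
Let $n_1\geq n_2\geq\cdots$ be the ranks of the summands. The tensors
$x\otimes x$, $x\in S$, are independent, so
$$(1-\epsilon_s)\binom{d+1}2\leq\sum_i\binom{n_i+1}2\leq\frac{d(n_1+1)}2.$$
Hence $n_1=d-O(\sqrt d\log d)$. The largest summand is $A_{n_1}$ or $D_{n_1}$,
and it contains $A_{n_1-1}$.
\end{proof}

\begin{cor}\label{corrich}
There are at most $e^{o(d)}$ rich cores. Each of them is invariant under the
symmetric group $\Sigma$ on some $d-O(\sqrt d\log d)$ coordinates of
$\sqrt q\,A_n$, acting trivially on the orthogonal complement of
$\sqrt q\,A_n$.
\end{cor}

\begin{proof}
Complete a basis of $R=\sqrt q\,A_n$ by $d-n$ minimal vectors to a basis of a
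sublattice of $L$. Its determinant is at most $(n+1)q^nm^{d-n}$. By Lemma
\ref{lemdisc}, its index in $L$ is $e^{O(\sqrt d\log d)}$. So $L$ is generated
by $R$ and $O(\sqrt d\log d)$ further minimal vectors. Lemma \ref{lemgram}
leaves $e^{O(\sqrt d\log^2d)}$ possibilities.

The projection of a further generator onto the span of $R$ has the form
$(c_0,\dots,c_n)/\sqrt q$, where all $c_i-c_j$ are integers and
$\sum c_i^2\leq2q^2$. All coordinates with $\vert c_i\vert<1/2$ are equal, and
there are at most $8q^2$ others. Discard these exceptional coordinates for
every further generator. Permutations of the remaining coordinates preserve
$R$ and fix the further generators.
\end{proof}

\subsection{Symmetries of overlattices}

\begin{prop}\label{proporbits}
The integral overlattices of a rich core $L$ form at most
$q^{d^2/6}e^{O(d)}/d!$ orbits under $\Sigma$.
\end{prop}

\begin{proof}
Fix a prime $p$ dividing $q$. Let $A$ be the $p$-part of $L^*/L$, and let $P$
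be the right side of (\ref{eqiso}) for $A$. Call $\sigma\in\Sigma$
\emph{large} if its order $h$ is prime to $p$ and it moves at least $\sqrt d$
coordinates. We claim that a large $\sigma$ preserves at most
$Pe^{-cd^{3/2}}$ isotropic subgroups of $A$, for a constant $c>0$.

Let $f$ be the dimension of the fixed space of $\sigma$ in $L\otimes\R$. We
have $d-f\geq\sqrt d/2$.

Suppose first that $f\geq d/7$. Averaging over the powers of $\sigma$ splits
$L^*\otimes\Z_p$ into orthogonal summands of ranks $f$ and $d-f$. It splits
$A=A'\perp A''$ accordingly. Every invariant isotropic subgroup is the sum of
isotropic subgroups of $A'$ and $A''$. By Proposition \ref{propiso}, applied
to both summands, their number is at most $P\,p^{-r_1(A')r_1(A'')/3}$. We have
$r_1(A')\leq f$ and $r_1(A'')\leq d-f$, and the sum of these two numbers is
$d-O(\log d)$ by (\ref{eqtype}). Their product is thus at least a constant
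times $d^{3/2}$.

Suppose now that $f<d/7$. An eigenvalue of a permutation matrix has
multiplicity at most the number of cycles. Every eigenvalue of $\sigma$
therefore has multiplicity at most $f+1$. The ring $\Z_p[X]/(X^h-1)$ is a
product of discrete valuation rings. It follows that $L^*\otimes\Z_p$ and all
its subquotients have $f+1$ generators over this ring. So $A$ has at most
$\vert A\vert^{f+1}$ invariant subgroups, whereas
$P=\vert A\vert^{(1/6+o(1))d}$ by (\ref{eqtype}). This proves the claim.

By the claim and Lemma \ref{lemdisc}, at most
$(d+1)!\,q^{d^2/6}e^{O(d)-cd^{3/2}}$ integral overlattices are preserved by
some large element. This is less than $q^{d^2/6}/d!$ for large $d$.

Consider the stabiliser in $\Sigma$ of any other integral overlattice. A
permutation group moving $w$ points has an element moving at least $w/2$ of
them, by averaging. For a prime $\ell\neq p$, a Sylow $\ell$-subgroup of the
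stabiliser thus moves fewer than $2\sqrt d$ coordinates. Its order divides
$\lfloor2\sqrt d\rfloor!$. A Sylow $p$-subgroup has order at most
$p^{(d+1)/(p-1)}\leq2^{d+1}$. The stabiliser therefore has order $e^{O(d)}$.
Since $\vert\Sigma\vert\geq d!\,e^{-o(d)}$, the orbit has at least
$d!\,e^{-O(d)}$ elements. By Lemma \ref{lemdisc} there are at most
$q^{d^2/6}e^{O(d)}$ integral overlattices in all, and the result follows.
\end{proof}

\section{Proofs of Theorems \ref{thmmain} and \ref{thmtypical}}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Proposition \ref{proplower} gives the lower bound, already for extreme
lattices. Overlattices in one $\Sigma$-orbit are isometric. The upper bound
thus follows from (\ref{eqpoor}), Corollary \ref{corrich} and Proposition
\ref{proporbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtypical}]
By Theorem \ref{thmmain}, the quantity (\ref{eqpoor}) is $o(p_d(m))$. Almost
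every $\Lambda$ is therefore an overlattice of a rich core, and Proposition
\ref{proproot} applies.

Let $y_{p,j}\leq r_{p,j}$ be the invariants of $\Lambda^*/\Lambda$. Consider
the integral overlattices of rich cores which satisfy
$\vert y_{p,j}-r_{p,j}/3\vert>3\sqrt{d\log d}$ for some pair $(p,j)$. By
(\ref{eqiso}), Lemma \ref{lemdisc} and Corollary \ref{corrich}, their number is
at most
$$q^{d^2/6}e^{O(d)}\,2^{-\frac{27}8d\log d}=o(p_d(m)).$$
For all the others, (\ref{eqtype}) gives
$$\log\det\Lambda=\sum_{p,j}y_{p,j}\log p=\frac d3\log q+O(\sqrt{d\log d}).$$
\end{proof}

\section{Lattices generated by their minimal vectors}

\begin{proof}[Proof of Theorem \ref{thmgen}]
The upper bound is (\ref{eqcores}). For the lower bound, set
$v=\lfloor d/2^{2q^2+2}\rfloor$. Let $\gamma$ be one of the $(v-1)!$ directed
Hamilton cycles on $\Z/v$. Let $\Gamma$ be the directed multigraph consisting
of $\gamma$ and $q-1$ copies of the standard cycle $0\to1\to2\to\cdots$.

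Call a non-empty proper subset of $\Z/v$ \emph{tight} if it is an interval of
both cycles. There are $2v$ tight sets of size $1$ or $v-1$. For a random
$\gamma$, the expected number of other tight sets is
$\sum_{k=2}^{v-2}v^2/\binom vk=O(1)$. We keep only cycles $\gamma$ with at
most $3v$ tight sets. For large $d$ these are at least half of all cycles.

Assign pairwise disjoint sets of $q$ coordinates of $\Z^{d+1}$ to the $qv$
edges. For a vertex $u$, let $c_u$ have entries $1$ on the edges leaving $u$,
entries $-1$ on the edges entering $u$, and $0$ elsewhere. Then $c_u$ belongs
to $A_d$ and has norm $2q^2$. Moreover $\sum_uc_u=0$, and all
$\langle c_u,c_w\rangle$ are multiples of $q$. The lattice
$$\Lambda_\gamma=\frac1{\sqrt q}\Big(qA_d+\sum_u\Z c_u\Big)$$
is integral and generated by vectors of norm $m$. It is primitive, since
$\langle c_u,e_i-e_j\rangle=1$ for suitable $i,j$.

Let $c/\sqrt q$ be an element of $\Lambda_\gamma$ outside $\sqrt q\,A_d$. Then
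$c\equiv\sum\phi(u)c_u$ modulo $q$ for a non-constant map
$\phi:\Z/v\to\Z/q$. This map changes its value along at least two edges of each
of the $q$ cycles. So $c$ has at least $2q^2$ non-zero entries, and
$c/\sqrt q$ has norm at least $m$. Hence $\Lambda_\gamma$ has minimum $m$. It is
perfect because it contains $\sqrt q\,A_d$.

Equality forces $c$ to have entries $\pm1$ on the edges crossing the boundary
of a tight set, and $0$ elsewhere. There are thus at most
$3v\,2^{2q^2}\leq3d/4$ \emph{new} minimal vectors outside $\sqrt q\,A_d$, and
they have at most $3v$ different supports.

A minimal vector of $\sqrt q\,A_d$ has scalar product $q$ with at least $2d-2$
minimal vectors. A new one has scalar product $q$ with at most $3d/4+4q^4$ of
them, because $c_i-c_j=q$ requires both $i$ and $j$ to lie in the support of
$c$. For large $d$, an isometry between two lattices $\Lambda_\gamma$ thus
preserves $\sqrt q\,A_d$. Up to sign, it is a permutation of the coordinates.

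The isometry class of $\Lambda_\gamma$ therefore determines the family of
supports of new minimal vectors, up to renaming coordinates. There are at most
$2^{3v}$ ways to select from it the supports of the $c_u$. Their intersections
determine $\Gamma$ as an undirected multigraph. There are at most $v(2q)^v$
ways to label its vertices along the standard cycle, after which $\gamma$ is
known up to orientation. We get at least
$(v-1)!\,e^{-O(v)}=e^{\Omega(d\log d)}$ isometry classes.
\end{proof}

\end{document}
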